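\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sep}{{\operatorname{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

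\begin{document}

\title{A short proof that Zywina's Drinfeld module has maximal Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that the adelic Galois representation of the Drinfeld module $T\mapsto T+\tau-T^{q-1}\tau^2$ is surjective, even over $\FFbar_q(T)$, when $q\geq 5$ is odd. We give a short proof that works for every $q\geq 3$. Apart from the known description of the determinant, all the arithmetic comes from comparing the valuations of the three terms of $Tx+x^q-T^{q-1}x^{q^2}$, once at $T$ and once at infinity. A computation with $2\times 2$ matrices then gives surjectivity at an arbitrary level, with no separate argument for the independence of different primes.
\end{abstract}

\maketitle

\section{Introduction}

We work over the rational function field $F=\FF_q(T)$, where $q$ is a power of a prime $p$, and we write $A$ for its subring $\FF_q[T]$. Fix a separable closure $F^\sep$ of $F$. For an intermediate field $K$, put $G_K=\Gal(F^\sep/K)$.

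\subsection{Torsion points and Galois representations}
The following background can be found in \cite{Papikian}. Let $F\{\tau\}$ be the ring, under composition, of $\FF_q$-linear polynomials over $F$, with $\tau$ standing for $X^q$. By a \defi{Drinfeld module} of rank $r\geq 1$ over $F$ we mean an $\FF_q$-algebra homomorphism $\phi\colon A\to F\{\tau\}$, $a\mapsto\phi_a$, with $\phi_T=T+g_1\tau+\cdots+g_r\tau^r$ and $g_r\neq 0$.

For non-constant $a\in A$, the polynomial $\phi_a(X)$ is separable. Its roots form a free $A/aA$-module $\phi[a]\subseteq F^\sep$ of rank $r$, on which $b\in A$ acts through $\phi_b$. Galois automorphisms commute with this action, so we have representations
\[
\rhobar_{\phi,a}\colon G_F\to\Aut(\phi[a])\cong\GL_r(A/aA).
\]
Their inverse limit is a continuous representation $\rho_\phi\colon G_F\to\GL_r(\widehat A)$, where $\widehat A=\varprojlim A/aA$.

\subsection{Zywina's example}
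If $\phi$ has no extra endomorphisms over an algebraic closure of $F$, then $\rho_\phi$ has open image by a theorem of Pink and R\"utsche \cite{PR}. Zywina found an example of rank $2$ where the image is the whole group.

\begin{thm}\label{T:main}
Suppose that $q\geq 3$, and define a Drinfeld module $\varphi$ over $F$ by
\[
\varphi_T=T+\tau-T^{q-1}\tau^2.
\]
Then $\rho_\varphi(G_F)=\rho_\varphi\big(G_{\FFbar_q(T)}\big)=\GL_2(\widehat A)$.
\end{thm}

For odd $q\geq 5$, this is Theorem~1.2 of \cite{Zyw11}. Our purpose is to give a simpler proof. The case $q=2$ has to be excluded, since then $\varphi_T(1)=1$ and so $1$ is a rational torsion point.

\subsection{Earlier work}
Chen \cite{Chen21} extended the surjectivity of $\rho_\varphi$ to $q=3$ and to even $q\geq 4$, and Zywina \cite{Zyw25} later gave another proof for all $q\geq 3$. Kumar and Shit \cite{KS} treat further modules of rank $2$.

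The method of \cite{Zyw11} and \cite{Zyw25} is modelled on Serre's work on elliptic curves \cite{Serre72}. After the determinant has been computed, it has four stages. The Drinfeld--Tate uniformization provides unipotent elements. Irreducibility modulo a prime $\lambda$ is obtained by determining the possible characters of a reducible representation and testing them against Frobenius polynomials. Surjectivity is lifted from $\lambda$ to its powers along the congruence filtration. Finally, different primes are shown to be independent by means of Goursat's lemma and the normal subgroups of $\SL_2$. Ray's recent theorem on almost all Drinfeld modules of rank at least $3$ \cite{Ray} also rests on the uniformization, on auxiliary primes of good reduction, and on a separate proof of independence.

Several ideas used below come from earlier papers. Bounding an inertia group from below by the denominator of a valuation is the idea of \cite[\S4]{Zyw11}; a version for wild inertia, at levels prime to the bad place, is in \cite[\S3]{Ray}. Valuations of torsion points have been computed in much greater generality, see for example \cite{AH,Huang}. Generating a special linear group by conjugates of a unipotent inertia group goes back to Serre, and is used in \cite[Lemma~A.1]{Zyw11} and in \cite{Ray}. The decomposition group at infinity was used by P\'al \cite{Pal} to rule out rational isogenies, and by Chen \cite{Chen26} to study residual images of Drinfeld modules with everywhere good reduction.

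\subsection{Overview}
In \S\ref{S:det}, we identify $\det\circ\rho_\varphi$ with the Carlitz character. The two standard theorems quoted there are the only results on Drinfeld modules that we need beyond the background above.

In \S\ref{S:inertia}, we show that wild inertia at $T$ acts on $\varphi[a]$ by matrices $\smat{u}{b}{0}{1}$, and that every $b$ occurs. We argue directly with the torsion points, without uniformization, and $a$ may be divisible by $T$.

In \S\ref{S:irred}, we prove irreducibility at the place $\infty$. The largest element of a Galois-stable line would have valuation $(q-2)/(q^2-1)$, and no tame abelian extension of $F$ has such an element. This replaces the study of inertia at $\lambda$ and of Frobenius traces.

In \S\ref{S:proof}, we deduce the theorem from a criterion that is proved in Appendix~\ref{S:group}. The criterion applies to any level $a$ at once. The reason is that the group of all matrices $\smat{1}{b}{0}{1}$ over $A/aA$ is the product of its local components, so a group containing it can be examined one prime at a time.

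\subsection*{Notation}
From now on $q\geq 3$ and $\varphi$ is as in Theorem~\ref{T:main}, so that
\begin{equation}\label{E:phi}
\varphi_T(x)=Tx+x^q-T^{q-1}x^{q^2}.
\end{equation}
We write $\varphi_T^i$ for the $i$-th iterate of $\varphi_T$; an expression such as $Tx$ always denotes a product in the field $F^\sep$. Fix a monic $a\in A$ of degree $d\geq 1$. Put $R=A/aA$ and let $\n$ be the nilradical of $R$. The letter $\lambda$ denotes a monic irreducible polynomial of $A$, and $\FF_\lambda=A/\lambda A$.

\section{The determinant}\label{S:det}

Let $C$ be the \defi{Carlitz module}, given by $C_T=T+\tau$. We quote two facts.

\begin{itemize}
\item (The Weil pairing; \cite{vdH}, see also \cite[\S3.7]{Papikian}.) If $\phi_T=T+g\tau+\Delta\tau^2$ with $g\in F$ and $\Delta\in F^\times$, then $\det\circ\rhobar_{\phi,a}=\rhobar_{\psi,a}$, where $\psi_T=T-\Delta\tau$.
\item (Carlitz and Hayes; \cite{Hayes}, see also \cite[Chapter~12]{Rosen}.) The character $\rhobar_{C,a}\colon G_F\to R^\times$ is surjective, and the field of constants of $F(C[a])$ is $\FF_q$.
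\end{itemize}

\begin{prop}\label{P:det}
The character $\det\circ\rhobar_{\varphi,a}$ maps $G_{\FFbar_q(T)}$ onto $R^\times$.
\end{prop}
\begin{proof}
For $\phi=\varphi$ we have $\psi_T=T+T^{q-1}\tau$. As noted in \cite[\S3]{Zyw11}, this module is isomorphic to $C$ over $F$; indeed $T\psi_T(x)=C_T(Tx)$. Hence $\det\circ\rhobar_{\varphi,a}=\rhobar_{C,a}$. This character is surjective, and it remains so over $\FFbar_q(T)$ because $F(C[a])\cap\FFbar_q(T)=F$.
\end{proof}

\section{Wild inertia at $T$}\label{S:inertia}

Put $V=\varphi[a]$ and $L=F(V)$. Choose a valuation $v\colon L^\times\to\QQ$ with $v(T)=1$, and let $\OO$ and $\m$ be its valuation ring and maximal ideal. Let $P\subseteq\Gal(L/F)$ be the wild inertia group at $v$, that is, the Sylow $p$-subgroup of the inertia group.

\begin{prop}\label{P:inertia}
For a suitable $R$-basis of $V$, each element of $P$ acts by a matrix $\smat{u}{b}{0}{1}$ with $u\equiv 1\pmod{\n}$, and every $b\in R$ occurs.
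\end{prop}

\subsection{Valuations of torsion points}

\begin{lemma}\label{L:val}
\hfill
\begin{enumerate}
\item[(i)] Every $x\in V$ has $v(x)\geq -1/q$. If $v(x)<0$, then there is an integer $n=n(x)\geq 1$ such that $v(\varphi_T^i(x))=-q^{i-n}$ for $0\leq i<n$.
\item[(ii)] The rule $\ell(x)=Tx^q \bmod \m$ defines a $P$-invariant $\FF_q$-linear map $\ell\colon V\to\FF_q$. If $v(x)<0$, then $\ell\big(\varphi_T^{n(x)-1}(x)\big)\neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $m=v(x)$ is negative. The three terms of \eqref{E:phi} have valuations
\[
1+m,\qquad qm,\qquad qm+(q-1)(1+qm),
\]
and the first is larger than the second. If $m<-1/q$, then the third is strictly the smallest and $v(\varphi_T(x))<m$. This cannot happen for an element of least valuation in the finite set $V$, so $v\geq -1/q$ on $V$. If $-1/q<m<0$, then $v(\varphi_T(x))=qm$. Thus each application of $\varphi_T$ multiplies the valuation by $q$ until it is at most $-1/q$, and at that point it equals $-1/q$. This proves (i).

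For any $x\in V$, part (i) shows that $y=Tx^q$ lies in $\OO$ and that
\[
y-y^q=T\varphi_T(x)-T^2x
\]
lies in $\m$. So $\ell(x)\in\FF_q$. The map $\ell$ is clearly $\FF_q$-linear, and it is $P$-invariant because $P$ acts trivially on $\OO/\m$. The last claim holds since $\ell$ is non-zero on elements of valuation $-1/q$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:inertia}}
The set $W=V\cap\OO$ is a $P$-stable $R$-submodule of $V$. Since $\varphi_T\equiv\tau\pmod T$, the reduction of $\varphi_a(X)\in A[X]$ modulo $T$ has degree $q^d$, so exactly $q^d$ roots of $\varphi_a(X)$ lie in $\OO$. Thus $\dim_{\FF_q}W=d$, while $\dim_{\FF_q}V=2d$.

The $d-1$ linear forms $\ell\circ\varphi_T^i$ with $0\leq i<d-1$ have a common kernel of dimension at least $d+1$. Choose $z$ in this kernel with $z\notin W$. By Lemma~\ref{L:val}(ii), the integer $n=n(z)$ is at least $d$. So $z,\varphi_T(z),\ldots,\varphi_T^{d-1}(z)$ have distinct negative valuations, and therefore give an $\FF_q$-basis of $V/W$. In other words, $V/W$ is a free $R$-module with basis $z$. Hence $R^2\cong V\cong W\oplus R$, and $W\cong R$ by the structure theorem for finite $A$-modules. If $w$ generates $W$, then $(w,z)$ is an $R$-basis of $V$.

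We claim that the orbit of $z$ under $P$ is $z+W$. For $\sigma\in P$, the invariance of $\ell$ gives $\ell(\varphi_T^i(\sigma z-z))=0$ for all $i\geq 0$, so $\sigma z-z\in W$ by Lemma~\ref{L:val}(ii). On the other hand, the fixed field $K$ of $P$ has ramification index prime to $p$ over $F$ at $v$. Since $v(z)=-q^{-n}$, the ramification index of $K(z)/K$ at $v$ is divisible by $q^n$. The orbit thus has $[K(z):K]\geq q^n\geq |W|$ elements, and the claim follows.

In the basis $(w,z)$, the elements of $P$ therefore have matrices $\smat{u}{b}{0}{1}$, and every $b$ occurs. Each $u$ has $p$-power order and $R$ has characteristic $p$, so $u-1$ is nilpotent. \qed

\begin{remark}
The entry $u$ is the Carlitz character, which is ramified at $T$ when $T\mid a$ and wildly ramified when $T^2\mid a$. So $P$ need not consist of matrices $\smat{1}{b}{0}{1}$. For the same reason, the assertion of \cite[Proposition~4.4]{Zyw11} that the image of inertia has order $|R|$ requires $T\nmid a$.
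\end{remark}

\section{Irreducibility}\label{S:irred}

\begin{prop}\label{P:irred}
For every $\lambda$, the group $G_F$ stabilizes no $\FF_\lambda$-line in $\varphi[\lambda]$.
\end{prop}
\begin{proof}
Suppose that $M$ is a stable line. The Galois group of $F(M)/F$ embeds in $\FF_\lambda^\times$, so it is abelian of order prime to $p$. Let $v$ now be a valuation of $F(M)$ with $v(T)=-1$. The inertia group at $v$ is tame, so it embeds in the multiplicative group of the residue field, compatibly with the action of the decomposition group \cite[Chapter~IV, \S2]{SerreLF}. The decomposition group is abelian and the place $\infty$ of $F$ has residue field $\FF_q$, so the image lies in $\FF_q^\times$. The ramification index therefore divides $q-1$, and $v$ takes values in $\frac{1}{q-1}\ZZ$.

Choose a non-zero $x\in M$ for which $m=v(x)$ is least. The three terms of \eqref{E:phi} have valuations
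\[
m-1,\qquad qm,\qquad q^2m-(q-1).
\]
Their sum $\varphi_T(x)$ lies in $M$ and so has valuation at least $m$. Hence the smallest of these three numbers occurs at least twice. The middle one is not the smallest, since it exceeds the first when $m\geq 0$ and exceeds the third when $m<0$. So $m-1=q^2m-(q-1)$, that is,
\[
(q-1)m=\frac{q-2}{q+1}.
\]
The left side is an integer, whereas the right side lies strictly between $0$ and $1$ for $q\geq 3$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Use the basis of Proposition~\ref{P:inertia} to view $G=\rhobar_{\varphi,a}(G_F)$ and $H=\rhobar_{\varphi,a}\big(G_{\FFbar_q(T)}\big)$ as subgroups of $\GL_2(R)$. For $\lambda\mid a$, the map $\varphi_{a/\lambda}$ identifies the Galois module $\varphi[a]\otimes_R\FF_\lambda$ with $\varphi[\lambda]$. Propositions~\ref{P:det}, \ref{P:inertia} and~\ref{P:irred} thus give hypotheses (a), (b) and (c) of Proposition~\ref{P:criterion}, and so $G=\GL_2(R)$.

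The extension $\FFbar_q(T)/F$ is abelian, so $H$ contains all commutators of $\GL_2(R)$. Taking commutators with $\smat{\zeta}{0}{0}{1}$, where $\zeta\in\FF_q\setminus\{0,1\}$, we find that $H$ contains all the matrices $\smat{1}{b}{0}{1}$ and $\smat{1}{0}{b}{1}$. Hence $H$ satisfies (b) and (c). It satisfies (a) by Proposition~\ref{P:det}, so $H=\GL_2(R)$ as well.

As $a$ was arbitrary, the image of $G_{\FFbar_q(T)}$ under $\rho_\varphi$ is dense in $\GL_2(\widehat A)$. It is also compact, so it is the whole group. \qed

\appendix
\section{Group theory}\label{S:group}

We keep the ring $R=A/aA$, its nilradical $\n$, and the assumption $q\geq 3$.

\begin{prop}\label{P:criterion}
A subgroup $G$ of $\GL_2(R)$ is equal to $\GL_2(R)$ provided that:
\begin{enumerate}
\item[(a)] $\det(G)=R^\times$;
\item[(b)] for each $b\in R$, there is a matrix $h_b=\smat{u_b}{b}{0}{1}$ in $G$ with $u_b\equiv 1\pmod\n$;
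\item[(c)] $G$ acts irreducibly on $\FF_\lambda^2$ for each $\lambda\mid a$.
\end{enumerate}
\end{prop}

We first treat the case where every $u_b$ is $1$. For a ring $S$, put $U(S)=\left\{\smat{1}{b}{0}{1}: b\in S\right\}$. This is the stabilizer in $\SL_2(S)$ of the first basis vector $e_1$.

\begin{lemma}\label{L:unipotent}
If a subgroup $G$ of $\GL_2(R)$ contains $U(R)$ and satisfies \textup{(a)} and \textup{(c)}, then $G=\GL_2(R)$.
\end{lemma}
\begin{proof}
Write $R=\prod_{\lambda\mid a}R_\lambda$ with $R_\lambda$ local, and regard each $\SL_2(R_\lambda)$ as a normal subgroup of $\GL_2(R)$. By (a), it is enough to show that $G$ contains each of these subgroups.

Fix $\lambda$. By (c), there is a $g\in G$ for which $e_1$ and $ge_1$ are independent modulo $\lambda$, and hence give a basis of $R_\lambda^2$. The group $G$ contains $U(R_\lambda)$ and $gU(R_\lambda)g^{-1}$, which are the stabilizers of these two vectors in $\SL_2(R_\lambda)$. In the new basis they are the groups of upper and lower unitriangular matrices. These generate $\SL_2(R_\lambda)$ by row reduction, since over a local ring each column of an invertible matrix has a unit entry.
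\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
By (b), the image of $G$ modulo $\n$ contains $U(R/\n)$. Lemma~\ref{L:unipotent}, with $a$ replaced by the product of its distinct prime factors, shows that this image is $\GL_2(R/\n)$.

We claim that each antidiagonal matrix in $\GL_2(R/\n)$ lifts to an antidiagonal matrix in $G$. Take any lift $g=\smat{\alpha}{\beta}{\gamma}{\delta}\in G$. Then $\gamma$ is a unit and $\alpha,\delta\in\n$, so $h_{\alpha/\gamma}$ and $h_{-\delta/\gamma}$ are congruent to the identity modulo $\n$. The required lift is
\[
h_{\alpha/\gamma}^{-1}\,g\,h_{-\delta/\gamma}
=\mat{0}{*}{\gamma}{\delta}h_{-\delta/\gamma}
=\mat{0}{*}{*}{0}.
\]

Choose $\zeta\in\FF_q\setminus\{0,1\}$. Multiplying antidiagonal lifts of $\smat{0}{\zeta}{1}{0}$ and $\smat{0}{1}{1}{0}$, we obtain a diagonal matrix $s=\smat{s_1}{0}{0}{s_2}\in G$ with $s_1/s_2\equiv\zeta\pmod\n$. For every $b\in R$, the group $G$ then contains
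\[
s\,h_b\,s^{-1}h_b^{-1}=\mat{1}{(s_1/s_2-1)b}{0}{1}.
\]
Since $s_1/s_2-1$ is a unit, we have $G\supseteq U(R)$. A second application of Lemma~\ref{L:unipotent} gives $G=\GL_2(R)$.
\end{proof}

\begin{thebibliography}{Zyw25}

\bibitem[AH22]{AH}
T.~Asayama and M.~Huang, \emph{Ramification of Tate modules for rank $2$ Drinfeld modules}, arXiv:2204.13275 (2022).

\bibitem[Che21]{Chen21}
C.-H.~Chen, \emph{Exceptional cases of adelic surjectivity for Drinfeld modules of rank $2$}, arXiv:2108.12656 (2021).

\bibitem[Che26]{Chen26}
C.-H.~Chen, \emph{Uniformity problem for Drinfeld modules with everywhere good reduction}, arXiv:2612.22249 (2026).

\bibitem[Hay74]{Hayes}
D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem[Hei04]{vdH}
G.-J.~van der Heiden, \emph{Weil pairing for Drinfeld modules}, Monatsh. Math. \textbf{143} (2004), 115--143.

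\bibitem[Hua23]{Huang}
M.~Huang, \emph{On successive minimal bases of division points of Drinfeld modules}, arXiv:2304.02854 (2023).

\bibitem[KS25]{KS}
N.~Kumar and D.~Shit, \emph{On the surjectivity of Galois representations attached to Drinfeld $A$-modules of rank $2$}, arXiv:2502.19084 (2025).

\bibitem[P\'al10]{Pal}
A.~P\'al, \emph{On the torsion of Drinfeld modules of rank two}, J. Reine Angew. Math. \textbf{640} (2010), 1--45.

\bibitem[Pap23]{Papikian}
M.~Papikian, \emph{Drinfeld modules}, Graduate Texts in Mathematics, vol.~296, Springer, 2023.

\bibitem[PR09]{PR}
R.~Pink and E.~R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory \textbf{129} (2009), 882--907.

\bibitem[Ray26]{Ray}
A.~Ray, \emph{Adelic Galois representations are maximal for almost all Drinfeld modules}, arXiv:2611.01464 (2026).

\bibitem[Ros02]{Rosen}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol.~210, Springer, 2002.

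\bibitem[Ser72]{Serre72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser79]{SerreLF}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Zyw11]{Zyw11}
D.~Zywina, \emph{Drinfeld modules with maximal Galois action on their torsion points}, arXiv:1110.4365 (2011).

\bibitem[Zyw25]{Zyw25}
D.~Zywina, \emph{Drinfeld modules with maximal Galois action}, arXiv:2502.01030 (2025).

\end{thebibliography}

\end{document}
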